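\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{H}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\f}{\bm{f}}
\newcommand{\g}{\bm{g}}
\newcommand{\w}{\bm{w}}
\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\D}{\bm{D}}
\newcommand{\M}{\bm{M}}
\newcommand{\Gam}{\bm{\Gamma}}
\newcommand{\vf}{v_{\f}}
\newcommand{\norm}[1]{\lVert #1\rVert}
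\newcommand{\lt}[1]{\lVert #1\rVert_{L_2}}

\title[Matrix concentration without symmetrization]{Matrix Concentration from a Poincar\'e Inequality\\ without Symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives an elementary proof of the theorem of Huang and Tropp that a scalar Poincar\'e inequality implies subexponential concentration for matrix-valued functions, in the same generality and with the same constants. One application of the Cauchy--Schwarz inequality replaces the symmetrization, the subadditivity theory, and the convexity of trace functions used in the original proof. The only input from matrix analysis is the spectral theorem. The same estimates also yield the optimal exponential rate.
\end{abstract}

\maketitle

\section{Introduction}

A matrix concentration inequality bounds the operator-norm distance between a random matrix and its mean; see~\cite{Tro15} for background. For real random variables, a standard way to obtain concentration without independence is to start from a Poincar\'e inequality. Aoun, Banna, and Youssef~\cite{ABY20} carried this method over to matrices. Huang \& Tropp~\cite{HT21a} then found a shorter argument, which starts from the ordinary scalar Poincar\'e inequality.

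Both proofs face the same obstacle. Given a centered random matrix $\f$, one wants the second moment of $\varphi(\f)$, where $\varphi$ grows exponentially. The Poincar\'e inequality controls only the variance of $\varphi(\f)$, so the mean $\E\varphi(\f)$ is left over. Aoun et al.\ treat the mean by a recursion. Huang \& Tropp make it vanish by subtracting an independent copy of $\f$, which requires them to rebuild the theory on a product space.

The point of this paper is that the mean can be estimated directly. The matrix $\sinh\f$ has $\f$ as a factor. Cauchy--Schwarz splits off this factor, and the Poincar\'e inequality bounds its contribution with no loss in the dimension. As a result, the squared mean of $\sinh\f$ obeys the same bound as its variance. With a suitable scaling, the argument reads
\[
\E\tr\cosh^2\f-d
=\underbrace{\E\tr(\sinh\f-\E\sinh\f)^2}_{\le\,\frac14\E\tr\cosh^2\f}
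+\underbrace{\tr(\E\sinh\f)^2}_{\le\,\frac14\E\tr\cosh^2\f},
\]
where $d$ is the dimension. Hence $\E\tr\cosh^2\f\le 2d$, and concentration follows from Markov's inequality. Sections~\ref{sec:tools} and~\ref{sec:exp} contain the complete proof.

\section{Main result}

We fix the notation and the hypotheses, and then we state the theorem. Section~\ref{sec:related} compares the proof with earlier ones.

\subsection{Notation}

Write $\Sym_d$ for the self-adjoint complex $d\times d$ matrices, $\norm{\cdot}$ for the $\ell_2$ operator norm, and $\tr$ for the unnormalized trace. A real function acts on $\Sym_d$ through the spectral theorem. For a random $d\times d$ matrix $\bm X$, self-adjoint or not, set
\[
\lt{\bm X}^2:=\E\tr[\bm X^*\bm X]=\sum\nolimits_{i,j}\E|X_{ij}|^2 .
\]
This is a Hilbert space norm, and it is invariant under taking adjoints. On deterministic matrices, it is the Frobenius norm.

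\subsection{Markov processes, derivatives, and energy}

Let $(Z_t:t\ge0)$ be a reversible, time-homogeneous Markov process on a Polish space $\Omega$, started from its stationary probability measure $\mu$. Reversibility means that $(Z_0,Z_t)$ and $(Z_t,Z_0)$ have the same distribution. We identify a function $\g$ on $\Omega$ with the random variable $\g(Z_0)$, and we write $\Delta_t\g:=\g(Z_t)-\g(Z_0)$.

The \emph{Dirichlet form} of a real function $g\in L_2(\mu)$ and the \emph{carr\'e du champ} of a function $\f:\Omega\to\Sym_d$ are
\begin{equation}\label{eq:defs}
\mathcal E(g):=\lim_{t\downarrow0}\frac1{2t}\E(\Delta_tg)^2
\qquad\text{and}\qquad
\Gam(\f)(z):=\lim_{t\downarrow0}\frac1{2t}\E\big[(\Delta_t\f)^2\,\big|\,Z_0=z\big].
\end{equation}
For a reversible process, the first limit is monotone, so it exists in $[0,\infty]$. The existence of the second is a hypothesis on $\f$.

\subsection{Subexponential concentration}

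The following conditions are in force for the rest of the paper.

\begin{assumption}[Conditions]\label{ass}
The process is as above, and:
\begin{enumerate}
\item For some $\alpha>0$, the Poincar\'e inequality $\Var_\mu[g]\le\alpha\,\mathcal E(g)$ holds for all real $g\in L_2(\mu)$.
\item The function $\f:\Omega\to\Sym_d$ is square-integrable, and the limit defining $\Gam(\f)$ exists in $L_1(\mu)$.
\item The variance proxy $\vf:=\operatorname{ess\,sup}_z\norm{\Gam(\f)(z)}$ is positive and finite.
\end{enumerate}
\end{assumption}

\begin{theorem}[Subexponential concentration; {\cite[Thm.~2.7]{HT21a}}]\label{thm:main}
Under Assumption~\ref{ass}, every $\lambda>0$ satisfies
\begin{equation}\label{eq:tail}
\Prob\big\{\norm{\f-\E\f}\ge\sqrt{\alpha\vf}\cdot\lambda\big\}\le 6d\cdot\e^{-\lambda}.
\end{equation}
Consequently,
\begin{equation}\label{eq:expect}
\E\norm{\f-\E\f}\le\log(6\e d)\cdot\sqrt{\alpha\vf}.
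\end{equation}
\end{theorem}

The theorem covers jump processes as well as diffusions. It is proved in Section~\ref{sec:exp}.

\begin{example}[Gaussians]
The Ornstein--Uhlenbeck process has $\alpha=1$ and $\Gam(\f)=\sum_i(\partial_i\f)^2$; see~\cite{ABY20}. For a series $\sum_iX_i\A_i$ with independent standard normal $X_i$ and fixed $\A_i\in\Sym_d$, the variance proxy is $\norm{\sum_i\A_i^2}$.
\end{example}

\begin{remark}[The hypotheses]
Assumption~\ref{ass} asks for no more than~\cite{HT21a}. The trace Poincar\'e inequality assumed there gives (1) when applied to $g\mathbf I$. Condition (3) excludes only trivial cases: $\f$ is almost surely constant if $\vf=0$, and the bounds are vacuous if $\vf=\infty$. In (2), integrability of $\f$ would suffice. Indeed, the real and imaginary parts of its entries have finite Dirichlet form, truncation does not increase this form, and so (1) and Fatou's lemma place them in $L_2(\mu)$. We do not assume in advance that $\f$ has exponential moments.
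\end{remark}

\section{Related work}\label{sec:related}

\subsection{The scalar case}

The passage from a Poincar\'e inequality to exponential concentration goes back to Gromov \& Milman~\cite{GM83}. Aida \& Stroock~\cite{AS94} gave a proof by recursion on the moment generating function. Bobkov \& Ledoux~\cite[Sec.~4]{BL97} gave the scalar forerunner of the argument in~\cite{HT21a}. For the optimal rate in the scalar case, see~\cite{BL97} and Schmuckenschl\"ager~\cite{Sch98}.

\subsection{The matrix case}

Aoun et al.~\cite{ABY20} adapt the Aida--Stroock recursion. Their proof uses an integral representation for matrix means due to Hiai \& Kosaki~\cite{HK99}, along with an operator Jensen inequality.

The simplest earlier proof that we know is that of Huang \& Tropp~\cite{HT21a}. They use the convexity of trace functions to pass from $\f(z)$ to $\f(z)-\f(z')$. They then prove that the trace variance is subadditive, extend the Poincar\'e inequality and a chain rule inequality to functions of two variables, apply these to the hyperbolic sine, and translate the outcome back to $\f$.

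More recent work concerns $L_p$ Poincar\'e inequalities for quantum Markov semigroups, where the greater generality calls for more machinery. Junge \& Wang~\cite{JW26} carry out the symmetrization in an amalgamated free product. Gao, Junge, Xu, and Zhang~\cite{GJXZ26} derive Beckner inequalities from the spectral gap and integrate along the semigroup. Arhancet~\cite{Arh26} has a short argument, but it takes a reverse Riesz estimate as an additional hypothesis. Under a curvature assumption, the tails are even subgaussian~\cite{HT21b}.

\subsection{What is borrowed and what is new}

The hyperbolic sine as test function and the use of $\cosh^2=1+\sinh^2$ come from~\cite{HT21a}. Lemma~\ref{lem:var} is a variant of their chain rule inequality~\cite[Sec.~5]{HT21a}, combined with the Poincar\'e inequality. We prove it directly, by the familiar two-eigenbasis calculation that underlies Klein's inequality~\cite{Pet94}. The observation that the scalar Poincar\'e inequality can be applied to entries, which gives~\eqref{eq:poincare} and~\eqref{eq:fM} below, is due to Van Handel~\cite[Prop.~2.4]{HT21a} and to Garg, Kathuria, and Srivastava~\cite{GKS21}. Bounding a tail by a trace moment is the method of Ahlswede \& Winter~\cite{AW02}.

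Our contribution is to control the mean of the test function by Lemma~\ref{lem:mean}; we have not seen this step in earlier proofs. It removes the independent copy, the product space, the subadditivity results, and every use of operator or trace convexity, and it introduces no recursion in their place.

\section{Mean and variance}\label{sec:tools}

We first restate the hypotheses in terms of the $L_2$ norm. Let $\g$ be any square-integrable matrix-valued function. Summing the Poincar\'e inequality over the real and imaginary parts of its entries gives
\begin{equation}\label{eq:poincare}
\lt{\g-\E\g}^2\le\alpha\cdot\lim_{t\downarrow0}\frac1{2t}\lt{\Delta_t\g}^2 .
\end{equation}
Next, let $\w$ be any bounded measurable matrix-valued function. Conditioning on $Z_0$ and using the $L_1$ convergence in~\eqref{eq:defs} gives
\begin{equation}\label{eq:gamma}
\lim_{t\downarrow0}\frac1{2t}\lt{(\Delta_t\f)\,\w(Z_0)}^2=\E\tr[\w^*\,\Gam(\f)\,\w]\le\vf\lt{\w}^2 .
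\end{equation}

\subsection{The mean}

This is the estimate that replaces symmetrization.

\begin{lemma}[Mean]\label{lem:mean}
If $\E\f=\bm0$, then every bounded measurable matrix-valued function $\w$ satisfies
\[
\lt{\E[\f\w]}^2\le\alpha\vf\lt{\w}^2 .
\]
\end{lemma}

\begin{proof}
Let $\M:=\E[\f\w]$. The function $\f\M$ is centered, and its increment is $(\Delta_t\f)\M$. By~\eqref{eq:poincare} and~\eqref{eq:gamma},
\begin{equation}\label{eq:fM}
\lt{\f\M}^2\le\alpha\vf\lt{\M}^2 .
\end{equation}
The claim now follows from the Cauchy--Schwarz inequality:
\[
\lt{\M}^2=\E\tr[(\f\M)^*\w]\le\lt{\f\M}\lt{\w}\le\sqrt{\alpha\vf}\,\lt{\M}\lt{\w}.\qedhere
\]
\end{proof}

It is important to keep $\f$ attached to $\M$. The cruder bound $\lt{\M}\le\lt{\f}\lt{\w}$ can lose a factor of $\sqrt d$.

\subsection{The variance}

The variance of a function of $\f$ obeys a bound of the same form.

\begin{lemma}[Variance]\label{lem:var}
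Let $\varphi,\psi:\R\to\R$ be bounded continuous functions with
\begin{equation}\label{eq:trap}
|\varphi(a)-\varphi(b)|\le\tfrac12\big(\psi(a)+\psi(b)\big)\,|a-b|\qquad\text{for all $a,b\in\R$.}
\end{equation}
Then
\[
\lt{\varphi(\f)-\E\varphi(\f)}^2\le\alpha\vf\lt{\psi(\f)}^2 .
\]
\end{lemma}

\begin{proof}
Put $\A=\f(Z_t)$, $\B=\f(Z_0)$, and $\D=\A-\B$. If $\A\bm x=a\bm x$ and $\B\bm y=b\bm y$, then
\begin{align*}
\bm x^*\big(\varphi(\A)-\varphi(\B)\big)\bm y&=\big(\varphi(a)-\varphi(b)\big)\,\bm x^*\bm y,\\
\bm x^*\big(\psi(\A)\D+\D\psi(\B)\big)\bm y&=\big(\psi(a)+\psi(b)\big)(a-b)\,\bm x^*\bm y .
\end{align*}
Compare the squared moduli using~\eqref{eq:trap}, sum over orthonormal eigenbases of $\A$ and $\B$, and take the expectation. This gives the first inequality in
\[
\lt{\Delta_t\varphi(\f)}\le\tfrac12\lt{\psi(\A)\D+\D\psi(\B)}\le\lt{\D\psi(\B)} .
\]
The second is the triangle inequality, since $\lt{\psi(\A)\D}=\lt{\D\psi(\A)}=\lt{\D\psi(\B)}$ by taking adjoints and by reversibility. Finish with~\eqref{eq:poincare} for $\g=\varphi(\f)$ and~\eqref{eq:gamma} for $\w=\psi(\f)$.
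\end{proof}

\section{Exponential moments}\label{sec:exp}

Adding the two lemmas produces an exponential moment bound.

\begin{theorem}[Exponential moment]\label{thm:exp}
Under Assumption~\ref{ass}, if $\E\f=\bm0$, then
\[
\E\tr\cosh\big(\f/\sqrt{\alpha\vf}\big)\le3d .
\]
\end{theorem}

Before proving this bound, we check that it implies the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:exp}]
Centering does not change $\Gam(\f)$, so take $\E\f=\bm0$. The trace in Theorem~\ref{thm:exp} is positive, and it is at least $\cosh\lambda\ge\e^\lambda/2$ on the event $\norm{\f}\ge\sqrt{\alpha\vf}\cdot\lambda$. Markov's inequality gives~\eqref{eq:tail}. Then~\eqref{eq:expect} follows from $\int_0^\infty\min\{1,6d\,\e^{-\lambda}\}\,\mathrm d\lambda=\log(6\e d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Rescale $\f$ so that $\alpha\vf=1/4$. To keep all quantities finite, fix $r>0$, let $[a]$ be the point of the interval $[-r,r]$ nearest to $a$, and define
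\[
\varphi(a):=\sinh[a]\qquad\text{and}\qquad\psi(a):=\cosh[a].
\]
The trapezoid rule overestimates the integral of the convex function $\cosh$, and $|[a]-[b]|\le|a-b|$. Hence~\eqref{eq:trap} holds. Its case $b=0$ shows that the continuous function $\chi(a):=\varphi(a)/a$, with $\chi(0):=1$, satisfies $|\chi|\le(\psi+1)/2\le\psi$.

Split $\varphi(\f)=\f\chi(\f)$ into its centered part and its mean, which are orthogonal. Lemmas~\ref{lem:var} and~\ref{lem:mean} yield
\begin{align*}
\lt{\varphi(\f)}^2
&=\lt{\varphi(\f)-\E\varphi(\f)}^2+\lt{\E[\f\chi(\f)]}^2\\
&\le\tfrac14\lt{\psi(\f)}^2+\tfrac14\lt{\chi(\f)}^2
\le\tfrac12\lt{\psi(\f)}^2
=\tfrac12\big(d+\lt{\varphi(\f)}^2\big),
\end{align*}
where the last step is $\psi^2=1+\varphi^2$. Thus $\lt{\varphi(\f)}^2\le d$, and
\[
\E\tr\cosh(2[\f])=d+2\lt{\varphi(\f)}^2\le3d .
\]
Let $r\uparrow\infty$ and apply monotone convergence.
\end{proof}

\section{Polynomial moments}

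The proof of Theorem~\ref{thm:main} is complete. As a supplement, we apply the same two lemmas to powers, which gives the optimal rate of decay.

\begin{theorem}[Polynomial moments]\label{thm:poly}
Under Assumption~\ref{ass}, suppose that $\E\f=\bm0$, and set $d_{\f}:=\vf^{-1}\E\tr\Gam(\f)\le d$. For each integer $q\ge1$,
\begin{equation}\label{eq:poly}
\E\tr\f^{2q}\le2d_{\f}\,(q!)^2(\alpha\vf)^q .
\end{equation}
Consequently, for $\lambda\ge1$,
\begin{equation}\label{eq:sharp}
\Prob\big\{\norm{\f}\ge\sqrt{\alpha\vf}\cdot\lambda\big\}\le2\e^4d_{\f}\cdot\lambda\,\e^{-2\lambda}.
\end{equation}
\end{theorem}

\begin{proof}
Rescale so that $\alpha\vf=1$, and write $m_q:=\E\tr\f^{2q}$. By~\eqref{eq:poincare}, we have $m_1\le d_{\f}$. For $q\ge2$, take $\varphi(a)=[a]^q$ and $\psi(a)=q\,|[a]|^{q-1}$. Condition~\eqref{eq:trap} holds because $x\mapsto|x|^{q-1}$ is convex, and $\chi(a)=\varphi(a)/a$, with $\chi(0)=0$, satisfies $|\chi|\le\psi/q$. Adding the two lemmas as before and letting $r\uparrow\infty$, we find that
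\[
m_q\le(q^2+1)\,m_{q-1}.
\]
This proves~\eqref{eq:poly}, because $\prod_{j=2}^q(1+j^{-2})\le\prod_{j=2}^q j^2/(j^2-1)=2q/(q+1)\le2$.

By Markov's inequality, the probability in~\eqref{eq:sharp} is at most $2d_{\f}(q!/\lambda^q)^2$. For $q=\lfloor\lambda\rfloor$, Stirling's bound $q!\le\e\sqrt q\,(q/\e)^q$ gives $q!/\lambda^q\le\e^2\sqrt\lambda\,\e^{-\lambda}$.
\end{proof}

\begin{example}[Optimality of the rate]
The measure $\frac12\e^{-|x|}\,\mathrm dx$ on $\R$ is reversible for a diffusion with $\Gamma(g)=(g')^2$, and it satisfies the Poincar\'e inequality with $\alpha=4$; see~\cite{BL97}. For $f(x)=x$, the probability in~\eqref{eq:sharp} equals $\e^{-2\lambda}$. So the rate $2$ cannot be increased, even when $d=1$. For comparison, the exponential moment bound in~\cite[Thm.~6.1]{HT21a} is finite for rates below $\sqrt2$.
\end{example}

\end{document}
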